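\documentclass[draftclsnofoot,journal,11pt,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,bbm,cite}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\bv}{\pmb{b}}
\newcommand{\xv}{\pmb{x}}
\newcommand{\yv}{\pmb{y}}
\newcommand{\zv}{\pmb{z}}
\newcommand{\Xv}{\pmb{X}}
\newcommand{\Yv}{\pmb{Y}}
\newcommand{\Zv}{\pmb{Z}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Cov}{Cov}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{Error Exponents of Arbitrary Interleaved Codes\\ over Channels with Memory via Noise Guessing}
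\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known error exponents of universal noise guessing over channels with memory are averages over random codes. We show that, after a random interleaver, every code carries its exponents on memoryless channels over to channels with memory. The main result compares a finite-state type class of noise with the corresponding constant-composition noise. For every code, the first is no more likely than the second to leave a long list of candidates, up to subexponential factors. This gives an error exponent for any given code sequence on every unifilar additive channel, attained by a universal decoder with subexponential lists. It also shows that a code sequence meeting Gallager's bound on memoryless symmetric channels meets it, with such lists, on every additive channel and, after dithering, on every channel with uniform inputs. For binary linear codes with random check bits, we obtain a version for unique decoding in which only binary symmetric channels need to be tested. No assumption is made on the distance spectrum or the symmetries of the code.
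\end{abstract}

\section{Introduction}

A universal decoder attains the error exponent of maximum likelihood~(ML) decoding without knowing the channel law. Such decoders exist for finite-state channels~\cite{ziv,lz} and for more general families~\cite{fl,ef}. Miyamoto and Yang~\cite{my} showed that, on unifilar additive channels, they can be implemented by noise guessing~\cite{grand}. The exponents in these results are those of random codes, or of codes selected from a random ensemble.

One attraction of noise guessing is that it runs on whichever code is at hand; the experiments in~\cite{my} use a modified BCH code. Such a code has usually been designed and analysed for memoryless channels. This raises a question that random coding leaves open: what does the reliability of a \emph{given} code on memoryless channels imply about its reliability under unknown noise with memory?

Partial answers are available. The method of Shulman and Feder~\cite{sf} bounds the error probability of a permuted code through its distance spectrum, but pays for the largest ratio between that spectrum and the spectrum of a random code. Among binary memoryless symmetric channels of equal capacity, the binary symmetric channel~(BSC) is the least capable~\cite{gnsw}, so a code that is good for it is good for the others~\cite{sasoglu}. Pfister, Kashyap, Chamberland and Reeves~\cite{pkcr} proved that scrambled Reed--Muller codes achieve the symmetric capacity of injective indecomposable finite-state channels, in the sense of bit error probability. The last two results concern rates rather than exponents.

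This paper answers the question at the level of error exponents, for all codes. Theorem~\ref{thm:compare} states that, for an interleaved code, noise with hidden states is never exponentially more confusing than independent noise whose states are revealed to the receiver. Theorem~\ref{thm:unifilar} turns this into an exponent for any code sequence on any unifilar channel. Theorem~\ref{thm:gallager} shows that Gallager's bound on memoryless symmetric channels implies Gallager's bound on all channels, and that on unifilar channels it is attained with the guessing orders of~\cite{my}. These results use lists of subexponential size; Remark~\ref{rem:needed} explains why some such allowance is necessary. For binary codes, Theorem~\ref{thm:sphere} identifies the Hamming sphere as the worst noise set of a given size, and Theorem~\ref{thm:unique} deduces a result on unique decoding.

The proof replaces the noise by memoryless noise, one block at a time, in the manner of interpolation arguments for spin glasses~\cite{gt}. Each replacement needs the posterior distribution to be nearly a product on random coordinates. Under the true channel law, this follows from the pinning lemma~\cite{montanari,ckpz}. Error exponents, however, are governed by exponentially rare outputs, about which that lemma says nothing. The main new tool is a pinning argument that holds under a measure tilted towards those outputs. The binary result is also related to the extremal properties of Hamming spheres for the distance distribution~\cite{ks} and for the noise operator~\cite{ps,yu}, and to R\'enyi information combining~\cite{hirche}. In the present language, those results concern second moments or product kernels, whereas here the kernel is an arbitrary code.

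Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:list} treats list decoding over general alphabets, Section~\ref{sec:unique} treats unique decoding of binary codes, and Section~\ref{sec:conclusion} concludes.

\paragraph*{Notation} Vectors are in bold face, $\log$ has base~$2$, and $h$ is the binary entropy function. For a function $u$ on a finite group, $\|u\|_\alpha^\alpha=\sum_a|u(a)|^\alpha$, and $*$ denotes convolution. We write $\xv_\pi=(x_{\pi(1)},\dots,x_{\pi(n)})$, and similarly $\xv_J$ for a tuple of indices $J$. A probability mass function is called a pmf.

\section{Preliminaries}\label{sec:prelim}

\subsection{Interleaved Codes}

The alphabet $\Acal$ is a finite abelian group of order $q\ge2$. A code is any non-empty set $\Ccal\subseteq\Acal^n$. The codeword $\Xv$ is uniform on $\Ccal$, and the interleaver $\Pi$ is an independent uniform permutation known at both ends. The receiver observes
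\begin{equation}\label{eq:channel}
\Yv=\Xv_\Pi+\Zv
\end{equation}
and possibly side information $O$ from a finite set. The pair $(\Zv,O)$ is independent of $(\Xv,\Pi)$ and otherwise arbitrary. Error probabilities are averaged over $\Pi$. A list decoder errs when its list omits $\Xv$.

Model~\eqref{eq:channel} also covers non-additive channels with input alphabet $\Acal$ and finite output alphabet. Let both ends share a uniform dither $\Yv$, send $\Zv=\Yv-\Xv_\Pi$ through the channel, and call the output $O$. Then $(\Zv,O)$ is a uniform input together with its output, and it is independent of $(\Xv,\Pi)$.

\subsection{Channel Model}

For $\rho>0$, Arimoto's conditional entropy is
\[
H_{1/(1+\rho)}(\Zv|O)=\frac1\rho\log\sum_o\Big(\sum_{\zv}P(\zv,o)^{1/(1+\rho)}\Big)^{1+\rho}.
\]
\emph{Gallager's bound} at rate $R$ with uniform inputs~\cite{gallager} is the quantity
\begin{equation}\label{eq:gallager}
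\Gamma_\rho(P,R)=2^{-\rho\left(n\log q-nR-H_{1/(1+\rho)}(\Zv|O)\right)}.
\end{equation}

A \emph{memoryless symmetric channel} is given by a strictly positive pmf $W$ on $\Scal\times\Acal$, for some finite set $\Scal$. The pairs $(O_i,Z_i)$ are independent with law $W$. Given a code sequence $(\Ccal_n)$, fix integer reference list sizes $\Lambda^0_n=2^{o(n)}$; the choice $\Lambda_n^0=1$ gives ML decoding. Let $P_n^*(W)$ be the smallest error probability of $\Ccal_n$ on $W$ with lists of size $\Lambda_n^0$, and put
\[
E_\Ccal(W)=\liminf_{n\to\infty}-\tfrac1n\log P_n^*(W).
\]
The interleaver has no effect on these quantities.

A \emph{unifilar channel} has no side information, and its noise has law $P(\zv)=\prod_iP(z_i|s_i)$, where $s_1\in\Scal$ is fixed and $s_{i+1}=F(z_i,s_i)$. As in~\cite{my}, the decoder knows $F$ and $s_1$ but not the kernel $P(\cdot|\cdot)$.

\subsection{Method of Types}

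A \emph{state rule} $f$ is a collection of arbitrary maps $f_i\colon\Acal^{i-1}\to\Scal$. It assigns to $\zv$ the states $s_i=f_i(z_1,\dots,z_{i-1})$. Unifilar states are a special case. For a joint type $V$ on $\Scal\times\Acal$, let $\Tcal_f(V)$ be the set of $\zv$ whose pairs $(s_i,z_i)$ have type $V$.

The memoryless counterpart of this set is obtained by freezing the states. Fix $\pmb\sigma\in\Scal^n$ whose type is the first marginal of $V$, and let $\Ucal(V)$ be the set of $\bv\in\Acal^n$ whose pairs $(\sigma_i,b_i)$ have type $V$. Changing $\pmb\sigma$ only permutes the coordinates. With $H(V)=-\sum_{s,a}V(s,a)\log V(a|s)$, we have
\begin{equation}\label{eq:sizes}
|\Tcal_f(V)|\le|\Ucal(V)|\le2^{nH(V)}.
\end{equation}
The first inequality holds because $\zv$ can be rebuilt from the subsequences emitted in each state. We also use two standard facts~\cite{types}: there are at most $(n+1)^{q|\Scal|}$ types, and under $W^{\otimes n}$ the type $V$ has probability at least $(n+1)^{-q|\Scal|}2^{-nD(V\|W)}$.

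\subsection{Ambiguity of a Noise Set}

For $\Bcal\subseteq\Acal^n$, let $N_\Bcal(\yv)=|\{\xv\in\Ccal:\yv-\xv_\Pi\in\Bcal\}|$. The \emph{ambiguity} of $\Bcal$ at list size $\Lambda$ is
\[
\Omega_\Lambda(\Bcal)=\sum_{\zv\in\Bcal}\Pbb\big(N_\Bcal(\Xv_\Pi+\zv)>\Lambda\big)
=\frac1{|\Ccal|}\,\E\sum_{\yv}N_\Bcal(\yv)\,\1\{N_\Bcal(\yv)>\Lambda\}.
\]
It is the expected number of noise sequences in $\Bcal$ that leave more than $\Lambda$ candidates. It does not change when the coordinates of $\Bcal$ are permuted.

\section{List Decoding by Noise Guessing}\label{sec:list}

\subsection{Decoding Scheme}

Both decoders below test, for successive guesses $\zv$, whether $\yv-\zv$ is an interleaved codeword.

\paragraph*{Ranked guessing} The guesses follow a ranking $G(\cdot|o)\colon\Acal^n\to\{1,\dots,q^n\}$, and the decoder outputs the first $\Lambda$ codewords found. For $\Delta\ge1$, call $G$ \emph{$\Delta$-matched} to $P$ if, whenever $P(\zv,o)>0$,
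\[
G(\zv|o)\le\Delta\cdot|\{\zv':P(\zv',o)\ge P(\zv,o)\}|.
\]
The ML ranking is $1$-matched. By~\cite[Lemmas~6 and~7]{my}, the maximising and weighting rankings of that paper are $\Delta$-matched to all laws in its unifilar family simultaneously, with $\Delta$ polynomial in $n$.

\paragraph*{Type-wise guessing} The decoder goes through the unifilar type classes. It abandons a class as soon as the class has produced more than $\Lambda$ codewords, and it outputs the codewords of all classes not abandoned. Its list has size at most $(n+1)^{q|\Scal|}\Lambda$.

\subsection{Main Results}

\subsubsection{Comparison}

\begin{theorem}[Comparison]\label{thm:compare}
For every $\varepsilon>0$, $q$ and $|\Scal|$, there is an $n_0$ such that, for all $n\ge n_0$, all codes $\Ccal\subseteq\Acal^n$, all state rules $f$, all types $V$ and all $\Lambda>0$,
\begin{equation}\label{eq:compare}
\Omega_\Lambda\big(\Tcal_f(V)\big)\le2^{\varepsilon n}\,\Omega_{\Lambda2^{-\varepsilon n}}\big(\Ucal(V)\big)+2^{-n/\varepsilon}.
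\end{equation}
\end{theorem}

A receiver facing $\Ucal(V)$ knows all the states in advance. A receiver facing $\Tcal_f(V)$ could compute them only if it knew the noise. The theorem says that this costs nothing on the exponential scale, whatever the code.

\subsubsection{Universality}

For a pmf $V$ on $\Scal\times\Acal$, define
\[
e_\Ccal(V)=\max\Big\{0,\ \sup_W\big(E_\Ccal(W)-D(V\|W)\big)\Big\},
\]
where $W$ ranges over the memoryless symmetric channels on $\Scal\times\Acal$. Call $V$ \emph{balanced} if $F(a,s)$ and $s$ have the same law when $(s,a)\sim V$. Write $D(V\|P)=\sum_{s,a}V(s,a)\log\big(V(a|s)/P(a|s)\big)$.

\begin{theorem}[Exponent of a given code]\label{thm:unifilar}
For every code sequence, there are list sizes $\Lambda_n=2^{o(n)}$ with which type-wise guessing satisfies, on every unifilar channel,
\[
\liminf_{n\to\infty}-\frac1n\log\Pbb(\mathrm{error})\ge\inf_{V\ \mathrm{balanced}}\big(D(V\|P)+e_\Ccal(V)\big).
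\]
For given $F$ and $s_1$, the same holds with one deterministic interleaver for each $n$, independent of $P$.
\end{theorem}

Let the rates of $\Ccal_n$ tend to $R$, and let $\rho_0>0$. Call the sequence \emph{$\rho_0$-reliable} if it meets Gallager's bound on every memoryless symmetric channel, that is,
\[
E_\Ccal(W)\ge\rho_0\big(\log q-R-H_{1/(1+\rho_0)}(Z_1|O_1)\big)\qquad\text{for all }W.
\]

\begin{theorem}[Gallager's bound on all channels]\label{thm:gallager}
Let $(\Ccal_n)$ be $\rho_0$-reliable. There are $\Lambda_n=2^{o(n)}$ and $\eta_n\to0$ such that, for every law $P$ of $(\Zv,O)$, every $\Delta$-matched ranking and every $\rho\in(0,\rho_0]$, ranked guessing satisfies
\[
\Pbb(\mathrm{error})\le2^{n\eta_n}\Delta^{1+\rho}\,\Gamma_\rho(P,R).
\]
\end{theorem}

No stationarity or finite-state structure is assumed here. Since memoryless channels are special cases, $\rho_0$-reliability with subexponential lists is also necessary for the conclusion. For $\rho_0=1$, the theorem extends the random-coding exponent obtained in~\cite{my}, with the same guessing orders, to every $1$-reliable code sequence under list decoding. For smaller $\rho_0$, it gives the same exponent on every channel whose optimal Gallager parameter is at most $\rho_0$.

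\begin{remark}\label{rem:needed}
Without the interleaver, the noise could be uniform on a small linear subcode and defeat the code. Lists of size one are not enough either. If a binary code is closed under complementation, the error probabilities of any single-output decoder on $\mathrm{BSC}(p)$ and $\mathrm{BSC}(1-p)$ add up to at least one. The experiments in~\cite{my} remove antipodal codewords to avoid this confusion.
\end{remark}

\subsection{Proofs}

\subsubsection{Block replacement}

Fix $1<\alpha_0\le2\le\alpha_1$. Call $\Phi\colon[0,\infty)\to[0,\infty)$ \emph{$\kappa$-regular} if $\Phi(0)=0$ and $\phi(s)=\ln\Phi(e^s)$ is concave, with a $\kappa$-Lipschitz derivative taking values in $[\alpha_0,\alpha_1]$. Such a function behaves locally like a power. Indeed, for $N>0$, $\alpha=\phi'(\ln N)$ and $r\in[0,1]$,
\begin{equation}\label{eq:power}
\max\{r^{\alpha_1},\,r^\alpha-\kappa\}\le\frac{\Phi(rN)}{\Phi(N)}\le r^\alpha\le r.
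\end{equation}
The bound involving $\kappa$ holds because the ratio is at least $r^\alpha e^{-\kappa(\ln r)^2/2}$ and $r(\ln r)^2\le1$. It follows that, for non-negative $N_1,\dots,N_I$,
\begin{equation}\label{eq:split}
\sum_i\Phi(N_i)\le\Phi\Big(\sum_iN_i\Big)\le I^{\alpha_1}\sum_i\Phi(N_i).
\end{equation}

Define $\Psi(\Bcal)=\E\sum_{\yv}\Phi(N_\Bcal(\yv))$. This quantity is increasing in $\Bcal$ and invariant under translations and coordinate permutations. By~\eqref{eq:split},
\begin{equation}\label{eq:union}
\Psi(\Bcal_1\cup\dots\cup\Bcal_I)\le I^{\alpha_1+1}\max_i\Psi(\Bcal_i).
\end{equation}

Given an integer $L$ and $\gamma\in(0,1/4)$, divide the positions into $T=\lfloor(1-\gamma)n/L\rfloor$ blocks of length $L$, followed by a tail of length $m=n-TL\ge\gamma n$. Superscripts index blocks, and $J_t$ is the image under $\Pi$ of the $t$-th block. For $\Bcal\subseteq(\Acal^L)^T$, let $\Psi'(\Bcal)$ be defined like $\Psi$, except that only the first $TL$ positions of $\xv_\Pi$ are observed. By~\eqref{eq:split}, for any tail $\pmb u\in\Acal^m$,
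\begin{equation}\label{eq:tail}
q^{-m\alpha_1}\Psi'(\Bcal)\le\Psi(\Bcal\times\{\pmb u\})\le\Psi'(\Bcal).
\end{equation}

For $\Tcal,\Ucal\subseteq\Acal^L$, say that $\Tcal$ is \emph{$M$-dominated} by $\Ucal$ if
\begin{equation}\label{eq:dom}
\E\|\theta*\zeta\|_\alpha^\alpha\le M\,\|\zeta\|_\alpha^\alpha\,\frac{\E\|\theta*\1_\Ucal\|_\alpha^\alpha}{|\Ucal|}
\end{equation}
for all $\alpha\in[\alpha_0,\alpha_1]$, all pmfs $\zeta$ supported on $\Tcal$, and all $\theta=\theta_1\otimes\dots\otimes\theta_L$ whose factors are i.i.d.\ random pmfs on $\Acal$ taking finitely many values. This is a comparison for product inputs. Lemma~\ref{lem:replace} lifts it to arbitrary codes, with the help of the following result.

\begin{lemma}\label{lem:pin}
Let $\Xv\in\Acal^n$ have marginals $\theta_j$ and pair marginals $\theta_{jj'}$, and put
\[
\chi^2=\frac1{n^2}\sum_{j,j',a,b}\big(\theta_{jj'}(a,b)-\theta_j(a)\theta_{j'}(b)\big)^2.
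\]
(a) With $c_0=(\alpha_0-1)(3q)^{-\alpha_1}$, for every $\alpha\in[\alpha_0,\alpha_1]$,
\[
\frac1{n^2}\sum_{j,j'}\|\theta_{jj'}\|_\alpha^\alpha\ge\Big(\frac1n\sum_j\|\theta_j\|_\alpha^\alpha\Big)^2+c_0\chi^{\alpha_1}.
\]
(b) Let $\Zv\in\Acal^L$ have law $\zeta$ and depend arbitrarily on $\Xv$. Let $J=(j_1,\dots,j_L)$ be drawn uniformly without replacement from a set of at least $\gamma n+L$ indices, and let $\mu_J$ be the law of $(\Xv_J,\Zv)$ for fixed $J$. Then
\[
\E_J\big\|\mu_J-\theta_{j_1}\otimes\dots\otimes\theta_{j_L}\otimes\zeta\big\|_1\le Lq^{2L}\sqrt{q\chi/\gamma}.
\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:pin}.
\end{IEEEproof}

\begin{lemma}[Block replacement]\label{lem:replace}
Given $q,\alpha_0,\alpha_1,L,\gamma$, there are $\kappa>0$ and $n_0$ such that the following holds for all $n\ge n_0$, all codes, all $\kappa$-regular $\Phi$ and all $M\ge1$. Let $\Bcal$ and $\Ucal=\Ucal_1\times\dots\times\Ucal_T$ be non-empty subsets of $(\Acal^L)^T$. Suppose that, for every $t$ and every prefix $\zv^{<t}$, the set of blocks that can follow $\zv^{<t}$ in $\Bcal$ is $M$-dominated by $\Ucal_t$. Then
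\[
\frac{\Psi'(\Bcal)}{|\Bcal|}\le(4M)^T\,\frac{\Psi'(\Ucal)}{|\Ucal|}.
\]
\end{lemma}

\begin{IEEEproof}
\emph{Step 1: Interpolation.} Draw a tuple $I$ of $\tau$ independent uniform indices from $\{1,\dots,n\}$, independently of $\Pi$. These are the pinned coordinates. For $0\le t\le T$, pinned values $\pmb p\in\Acal^\tau$, a prefix $\zv^{\le t}$ and $\yv\in(\Acal^L)^T$, let $N^{(t)}$ count the triples $(\xv,\bv^{\le t},\zv^{>t})$ such that
\begin{gather*}
\xv\in\Ccal,\qquad\xv_I=\pmb p,\qquad(\zv^{\le t},\zv^{>t})\in\Bcal,\\
\bv^s\in\Ucal_s\ \text{ and }\ \yv^s=\xv_{J_s}+\bv^s\ \ (s\le t),\qquad\yv^s=\xv_{J_s}+\zv^s\ \ (s>t).
\end{gather*}
Put
\[
F_t=\frac1{|\Ucal_1|\cdots|\Ucal_t|}\,\E\sum_{\pmb p,\,\zv^{\le t},\,\yv}\Phi(N^{(t)}).
\]
By~\eqref{eq:split},
\begin{equation}\label{eq:ends}
\Psi'(\Bcal)\le q^{\tau\alpha_1}F_0,\qquad F_T\le|\Bcal|\,\Psi'(\Ucal)/|\Ucal|.
\end{equation}

\emph{Step 2: Removing one block.} Fix $t\ge1$. A \emph{configuration} $c$ consists of $I$, $\pmb p$, $\zv^{<t}$, and $(J_s,\yv^s)$ for $s\ne t$. Its weight $w_c$ is the probability of $I$ and $(J_s)_{s\ne t}$, divided by $|\Ucal_1|\cdots|\Ucal_{t-1}|$. Let $N_c$ count the triples $(\xv,\bv^{<t},\zv^{\ge t})$ that satisfy the constraints defining $N^{(t-1)}$, except the one involving $\yv^t$. We discard configurations with $N_c=0$.

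Choosing one of these triples uniformly defines a law for $(\Xv,\Zv^t)$. Apply the notation of Lemma~\ref{lem:pin} to this law, writing $\chi_c$ for $\chi$, and put $\alpha_c=\phi'(\ln N_c)$. Given $c$, the tuple $J=J_t$ is drawn uniformly without replacement from the $m+L$ indices outside the other $J_s$. Define the tilted average
\[
\langle u\rangle=\frac1{K_\tau}\sum_cw_c\Phi(N_c)\,u_c,\qquad K_\tau=\sum_cw_c\Phi(N_c)>0.
\]
Then $F_{t-1}=K_\tau\langle a\rangle$ and $F_t=K_\tau\langle b\rangle$, where
\begin{align*}
a_c&=\E_J\sum_{\yv\in\Acal^L}\frac{\Phi\big(N_c\sum_{\zv}\mu_J(\yv-\zv,\zv)\big)}{\Phi(N_c)},\\
b_c&=\frac1{|\Ucal_t|}\,\E_J\sum_{\yv,\zv\in\Acal^L}\frac{\Phi\big(N_c\sum_{\bv\in\Ucal_t}\mu_J(\yv-\bv,\zv)\big)}{\Phi(N_c)}.
\end{align*}
By~\eqref{eq:power}, $a_c\le1$ and $b_c\ge\E_J\|\mu_J\|_{\alpha_1}^{\alpha_1}\ge b_*\coloneqq q^{-2L\alpha_1}$. In particular, we always have
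\begin{equation}\label{eq:crude}
F_{t-1}\le F_t/b_*.
\end{equation}

\emph{Step 3: Pinning under the tilted measure.} Pinning one more coordinate $j$ splits $N_c$ into the numbers $N_c\theta_j(a)$, $a\in\Acal$. Pinning two splits it into the numbers $N_c\theta_{jj'}(a,b)$. Put $R_\tau=K_{\tau+1}/K_\tau$ and $k_c=n^{-1}\sum_j\|\theta_j\|_{\alpha_c}^{\alpha_c}$. By~\eqref{eq:power}, $0<R_\tau\le\langle k\rangle\le1$. By~\eqref{eq:power}, Lemma~\ref{lem:pin}(a) and Jensen's inequality,
\[
R_\tau R_{\tau+1}=\frac{K_{\tau+2}}{K_\tau}\ge\langle k^2\rangle+c_0\langle\chi^{\alpha_1}\rangle-q^2\kappa
\ge R_\tau^2+c_0\langle\chi^{\alpha_1}\rangle-q^2\kappa.
\]
Since $R_\tau(R_{\tau+1}-R_\tau)\le(R_{\tau+1}^2-R_\tau^2)/2$, these bounds telescope. For every $t$ and every $\tau_0\ge1$,
\begin{equation}\label{eq:pinned}
\frac1{\tau_0}\sum_{\tau=0}^{\tau_0-1}\langle\chi^{\alpha_1}\rangle\le\frac1{c_0}\Big(\frac1{2\tau_0}+q^2\kappa\Big).
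\end{equation}

\emph{Step 4: Replacing the block.} Fix $c$ and let $\alpha=\alpha_c$. For a pmf $\mu$ on $\Acal^L\times\Acal^L$, put
\[
\mathsf A(\mu)=\sum_{\yv}\Big(\sum_{\zv}\mu(\yv-\zv,\zv)\Big)^\alpha,\qquad
\mathsf B(\mu)=\frac1{|\Ucal_t|}\sum_{\yv,\zv}\Big(\sum_{\bv\in\Ucal_t}\mu(\yv-\bv,\zv)\Big)^\alpha.
\]
Both functions take values in $[0,1]$ and are $\alpha_1$-Lipschitz for $\|\cdot\|_1$. By~\eqref{eq:power},
\[
a_c\le\E_J\mathsf A(\mu_J),\qquad b_c\ge\E_J\mathsf B(\mu_J)-q^{2L}\kappa.
\]
Replace $\mu_J$ by the product in Lemma~\ref{lem:pin}(b), and then draw $J$ with replacement. This changes each of the two expectations by at most $\alpha_1d_c$, where
\[
d_c=Lq^{2L}\sqrt{q\chi_c/\gamma}+L^2/(\gamma n).
\]
The factors $\theta_{j_k}$ are now i.i.d., and $\zeta$ is supported on the blocks that can follow $\zv^{<t}$. The two expectations have become the two sides of~\eqref{eq:dom}, without the factor $M$. Therefore
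\begin{equation}\label{eq:swap}
a_c\le M\big(b_c+2\alpha_1d_c+q^{2L}\kappa\big).
\end{equation}

\emph{Step 5: Choice of constants.} Since $\langle\sqrt\chi\rangle\le\langle\chi^{\alpha_1}\rangle^{1/(2\alpha_1)}$, there is a $\xi>0$ such that $\langle\chi^{\alpha_1}\rangle\le\xi$ implies $2\alpha_1\langle d\rangle\le b_*$ for all large $n$. Call $t$ \emph{good} if $\langle\chi^{\alpha_1}\rangle\le\xi$. If $q^{2L}\kappa\le b_*$, then \eqref{eq:swap} and $b_c\ge b_*$ give $F_{t-1}\le3MF_t$ for good $t$.

Choose $\omega>0$ with $b_*^{-\omega}\le1.1$. Then choose $\tau_0$ large and $\kappa\le b_*q^{-2L}$ small, so that the right-hand side of~\eqref{eq:pinned} is at most $\omega\xi$. Averaging~\eqref{eq:pinned} over $t$ and using Markov's inequality, we find a $\tau<\tau_0$ for which at most $\omega T$ values of $t$ are not good. For those values we use~\eqref{eq:crude}, and obtain $F_0\le(3.3M)^TF_T$. Finally, $q^{\tau_0\alpha_1}\le1.1^T$ for large $n$, and \eqref{eq:ends} completes the proof.
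\end{IEEEproof}

\subsubsection{Comparison}

\begin{lemma}\label{lem:dom}
For any state rule $f$ on $\Acal^L$ and any type $V$ of length $L$, the set $\Tcal_f(V)$ is $M$-dominated by $\Ucal(V)$ with $M=(L+1)^{q|\Scal|\alpha_1}$.
\end{lemma}
\begin{IEEEproof}
Put $\rho=\alpha-1$ and $\Ucal=\Ucal(V)$. For a pmf $\lambda$ on $\Acal$, define
\[
\beta_\lambda(a)=\E\sum_y\theta_1(y-a)\,(\theta_1*\lambda)(y)^\rho,\qquad
g_\lambda=\sum_a\lambda(a)\beta_\lambda(a)=\E\|\theta_1*\lambda\|_\alpha^\alpha.
\]
For each state $s$ occurring in $V$, maximise $\alpha\sum_aV(a|s)\ln\lambda(a)-\ln g_\lambda$ over the pmfs $\lambda$ with the same support as $V(\cdot|s)$. Since $q^{-\rho}\le g_\lambda\le1$, a maximiser $\lambda_s$ exists. The objective is invariant under scaling of $\lambda$, so its gradient vanishes there. Writing $\beta_s$ and $g_s$ for the corresponding values, we get
\begin{equation}\label{eq:saddle}
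\lambda_s(a)\beta_s(a)=g_sV(a|s).
\end{equation}
Let $\bar\lambda$, $\bar g$ and $\bar v$ be the products of $\lambda_s(a)$, $g_s$ and $V(a|s)$, respectively, over the $L$ pairs $(s,a)$ of a sequence of type $V$. Put $\Xi=\bar g\,\bar v\,\bar\lambda^{-\alpha}$.

For non-negative numbers $u_a$ vanishing outside the support of $\lambda_s$, Jensen's inequality gives
\[
\Big(\sum_a\theta_1(y-a)u_a\Big)^\alpha\le(\theta_1*\lambda_s)(y)^\rho\sum_a\theta_1(y-a)\lambda_s(a)^{-\rho}u_a^\alpha.
\]
Apply this to the first coordinate with $s=s_1$, sum over $y_1$, and average over $\theta_1$. Then continue in the same way for each value of $z_1$, which determines $s_2$, and so on. By~\eqref{eq:saddle},
\begin{equation}\label{eq:upper}
\E\|\theta*\zeta\|_\alpha^\alpha\le\sum_{\zv}\zeta(\zv)^\alpha\prod_i\lambda_{s_i}(z_i)^{-\rho}\beta_{s_i}(z_i)=\Xi\,\|\zeta\|_\alpha^\alpha.
\end{equation}

For the other side, let $\lambda=\lambda_{\sigma_1}\otimes\dots\otimes\lambda_{\sigma_L}$, which equals $\bar\lambda$ on $\Ucal$. Consider the probability law $Q$ on $(\theta,\yv,\bv)$ given by the law of $\theta$ times
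\[
\theta(\yv-\bv)\,\lambda(\bv)\,(\theta*\lambda)(\yv)^\rho/\bar g.
\]
By~\eqref{eq:saddle}, under $Q$ the $b_i$ are independent with laws $V(\cdot|\sigma_i)$. Hence $Q(\Ucal)=|\Ucal|\bar v\ge(L+1)^{-q|\Scal|}$. Also, $Q(\Ucal|\theta,\yv)=\bar\lambda\,(\theta*\1_\Ucal)(\yv)/(\theta*\lambda)(\yv)$, so
\[
\frac{\bar\lambda^\alpha}{\bar g}\,\E\|\theta*\1_\Ucal\|_\alpha^\alpha=\E_Q\big[Q(\Ucal|\theta,\yv)^\alpha\big]\ge Q(\Ucal)^\alpha.
\]
Consequently,
\begin{equation}\label{eq:lower}
\frac{\E\|\theta*\1_\Ucal\|_\alpha^\alpha}{|\Ucal|}\ge\Xi\,Q(\Ucal)^\rho\ge(L+1)^{-q|\Scal|\rho}\,\Xi,
\end{equation}
which with~\eqref{eq:upper} proves the lemma.
\end{IEEEproof}

\begin{lemma}\label{lem:psi}
Given $\delta>0$, $q$, $|\Scal|$, $\alpha_0$ and $\alpha_1$, there are $\kappa>0$ and $n_0$ such that $\Psi(\Tcal_f(V))\le2^{\delta n}\Psi(\Ucal(V))$ for all $n\ge n_0$, all codes, all $\kappa$-regular $\Phi$, and all $f$ and $V$.
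\end{lemma}
\begin{IEEEproof}
Partition $\Tcal_f(V)$ according to the tail and to the joint types $V_1,\dots,V_T$ of states and symbols within the blocks. There are at most $I=q^m(L+1)^{q|\Scal|T}$ pieces. Let $\Bcal\times\{\pmb u\}$ be a non-empty piece, and let $\pmb\sigma$ be the state sequence of one of its elements. Put $\Ucal_t=\Ucal(V_t)$, formed with the states $\pmb\sigma^t$, and $\Ucal=\Ucal_1\times\dots\times\Ucal_T$. Then $\Ucal\times\{\pmb u\}\subseteq\Ucal(V)$, where $\Ucal(V)$ is formed with $\pmb\sigma$.

Once a prefix is fixed, $f$ induces a state rule on the next block. Thus \eqref{eq:sizes} gives $|\Bcal|\le|\Ucal|$, and Lemma~\ref{lem:dom} supplies the hypothesis of Lemma~\ref{lem:replace}. With \eqref{eq:union} and \eqref{eq:tail}, we obtain
\[
\Psi(\Tcal_f(V))\le I^{\alpha_1+1}(4M)^Tq^{m\alpha_1}\,\Psi(\Ucal(V)).
\]
Since $m\le\gamma n+L$ and $T\le n/L$, the factor is at most $2^{\delta n}$ if $\gamma$ is small, $L$ is large and $n$ is large.
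\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:compare}]
Choose $\alpha_0$ with $(\alpha_0-1)\log q\le\varepsilon/2$. Choose $\alpha_1\ge2$ so that $A=\alpha_1-\alpha_0$ satisfies $A\varepsilon\ge\varepsilon+\log q+1/\varepsilon+1$. Take $\kappa$ from Lemma~\ref{lem:psi} with $\delta=\varepsilon/2$, and put
\begin{equation}\label{eq:phi}
\Phi(N)=N^{\alpha_0}\exp\Big(-\int_0^{\max\{0,\,\ln(\Lambda/N)\}}\min\{A,\kappa s\}\,\mathrm ds\Big).
\end{equation}
This function is $\kappa$-regular. For integers $1\le N\le q^n$,
\[
N\,\1\{N>\Lambda\}\le\Phi(N)\le2^{\varepsilon n/2}N\Big(\1\{N>\Lambda2^{-\varepsilon n}\}+e^{A^2/\kappa}\,2^{-A\varepsilon n}\Big).
\]
Apply Lemma~\ref{lem:psi} and divide by $|\Ccal|$. Since $\sum_{\yv}N_{\Ucal(V)}(\yv)\le|\Ccal|q^n$, the last term contributes at most $2^{-n/\varepsilon}$ for large $n$.
\end{IEEEproof}

\subsubsection{Universality}

Inequality~\eqref{eq:compare} for one value of $\varepsilon$ implies it for larger values. By a diagonal argument, there is a sequence $\varepsilon_n\to0$, with $n\varepsilon_n\ge\sqrt n$, such that \eqref{eq:compare} holds with $\varepsilon=\varepsilon_n$ for every fixed $\Scal$ and all large $n$. We take $\Lambda_n=\lceil2^{2n\varepsilon_n}\Lambda_n^0\rceil$.

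\begin{lemma}\label{lem:memoryless}
If types $V_n$ converge to $V$ along a subsequence, then along that subsequence
\[
\limsup\frac1n\log\Omega_{2\Lambda_n^0}\big(\Ucal(V_n)\big)\le H(V)-e_\Ccal(V).
\]
If the codes are $\rho_0$-reliable, then $e_\Ccal(V)\ge\rho_0(\log q-R-H(V))$.
\end{lemma}
\begin{IEEEproof}
Use the channel $W$, and condition on the joint type being $V_n$. The states are then uniformly arranged, and given them the noise is uniform on $\Ucal(V_n)$. The codeword is therefore uniform among the $N_{\Ucal(V_n)}(\Yv)$ candidates. When there are more than $2\Lambda_n^0$ candidates, any list of size $\Lambda_n^0$ misses it with probability at least $1/2$. Hence
\[
P_n^*(W)\ge\tfrac12(n+1)^{-q|\Scal|}2^{-nD(V_n\|W)}\,\frac{\Omega_{2\Lambda_n^0}(\Ucal(V_n))}{|\Ucal(V_n)|}.
\]
The first claim follows from this, from $\Omega_\Lambda(\Bcal)\le|\Bcal|$, and from the continuity of $H$ and $D(\cdot\|W)$.

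For the second claim, let $V'$ be strictly positive and take
\[
W(s,a)=V'(s,a)V'(a|s)^{\rho_0}/\mathcal Z,
\]
where $\mathcal Z$ normalises. Under $W$, we have $\rho_0H_{1/(1+\rho_0)}(Z_1|O_1)=-\log\mathcal Z$. Therefore
\begin{equation}\label{eq:tilt}
E_\Ccal(W)-D(V\|W)\ge\rho_0(\log q-R)-D(V\|V')+\rho_0\sum_{s,a}V(s,a)\log V'(a|s).
\end{equation}
Now let $V'\to V$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:unifilar}]
Type-wise guessing errs only if it abandons the class of the true noise. Hence
\begin{equation}\label{eq:typewise}
\Pbb(\mathrm{error})\le\sum_V2^{-n(H(V)+D(V\|P))}\,\Omega_{\Lambda_n}\big(\Tcal_f(V)\big),
\end{equation}
where the sum is over the non-empty classes. Let $V_n$ give the largest term. Pass to a subsequence along which the lower limit of the exponent of~\eqref{eq:typewise} is attained and $V_n\to V$. The limit $V$ is balanced, since the state sequence and its shift have counts differing by at most one. Theorem~\ref{thm:compare}, Lemma~\ref{lem:memoryless} and the lower semicontinuity of $D(\cdot\|P)$ give an exponent of at least $D(V\|P)+e_\Ccal(V)$.

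By Markov's inequality and a union bound, there is a permutation for which the ambiguity of every class is at most $2(n+1)^{q|\Scal|}$ times its mean. With this permutation, \eqref{eq:typewise} holds up to that factor for all $P$.
\end{IEEEproof}

The next lemma extends the reach of Theorem~\ref{thm:compare} to arbitrary noise sets.

\begin{lemma}\label{lem:cover}
For every $\delta>0$, there is a finite set $\Scal$ such that, for every $n$ and every non-empty $\Bcal\subseteq\Acal^n$, some state rule $f$ with values in $\Scal$ has the following property. Every class $\Tcal_f(V)$ that meets $\Bcal$ satisfies $2^{nH(V)}\le2^{\delta n}|\Bcal|$.
\end{lemma}
\begin{IEEEproof}
Take an integer $K$ with $\log(1+q/K)\le\delta$. Let $p_i$ be the conditional law of $z_i$ given its past, under the uniform law on $\Bcal$. Define the state $s_i$ as the pmf proportional to $\lfloor Kp_i(\cdot)\rfloor+1$; for prefixes of probability zero, choose any of these pmfs. There are at most $(K+1)^q$ states, and $s_i(a)\ge2^{-\delta}p_i(a)$. If $\zv\in\Bcal$ has type $V$, then
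\[
2^{-nH(V)}\ge\prod_is_i(z_i)\ge2^{-\delta n}/|\Bcal|.
\]
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:gallager}]
Fix $\delta>0$, and cover $\Bcal$ by $I\le(n+1)^{q|\Scal|}$ classes as in Lemma~\ref{lem:cover}. For each $\yv$, one class accounts for at least a fraction $1/I$ of $N_\Bcal(\yv)$. Thus
\[
\Omega_{\Lambda_n}(\Bcal)\le I\sum_V\Omega_{\Lambda_n/I}(\Tcal_f(V)).
\]
For large $n$, we have $\Lambda_n2^{-n\varepsilon_n}/I\ge2\Lambda_n^0$. By Theorem~\ref{thm:compare}, Lemma~\ref{lem:memoryless} and compactness of the set of pmfs, each term is at most
\[
2^{n\left((1+\rho_0)H(V)-\rho_0(\log q-R)+o(1)\right)},
\]
uniformly in $f$ and $V$. Since $\delta$ is arbitrary, we obtain, uniformly in $\Bcal$,
\begin{equation}\label{eq:set}
\Omega_{\Lambda_n}(\Bcal)\le2^{o(n)}\,|\Bcal|^{1+\rho}\,2^{-n\rho(\log q-R)}
\end{equation}
for $\rho=\rho_0$. Taking a weighted geometric mean with $\Omega_{\Lambda_n}(\Bcal)\le|\Bcal|$ extends this to all $\rho\in(0,\rho_0]$.

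Let $\Bcal_{k,o}=\{\zv:G(\zv|o)\le2^k\}$ for $0\le k\le\lceil n\log q\rceil$. If the noise has rank in $(2^{k-1},2^k]$, an error requires $N_{\Bcal_{k,o}}(\Yv)>\Lambda_n$. For such a noise sequence, the matching condition gives, as in~\cite{arikan},
\[
\frac{2^{k-1}}\Delta\le\sum_{\zv'}\Big(\frac{P(\zv',o)}{P(\zv,o)}\Big)^{1/(1+\rho)}.
\]
Solving for $P(\zv,o)$, we find
\begin{equation}\label{eq:ranks}
\Pbb(\mathrm{error})\le\sum_o\Big(\sum_{\zv'}P(\zv',o)^{1/(1+\rho)}\Big)^{1+\rho}\sum_k\Big(\frac{2\Delta}{2^k}\Big)^{1+\rho}\Omega_{\Lambda_n}(\Bcal_{k,o}).
\end{equation}
Substituting~\eqref{eq:set} completes the proof.
\end{IEEEproof}

\section{Unique Decoding of Binary Codes}\label{sec:unique}

For $\Acal=\F_2$, the family of test channels can be reduced to the BSC, and check bits can take the place of the list.

\subsection{Decoding Scheme}

Let $\Ccal_n$ be a binary linear code, and let $\Ccal_n'$ be its subcode defined by $r_n$ independent, uniformly random parity checks. These play the role of a cyclic redundancy check. The transmitter uses the interleaved subcode, and the receiver applies ranked guessing with $\Lambda=1$. Error probabilities are now averaged over the checks as well. The choice $\Ccal_n=\F_2^n$ gives the ensemble of random linear codes.

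\subsection{Main Results}

Let $\Hcal_{n,w}$ be the Hamming sphere of radius $w$ in $\F_2^n$. The counterpart of the ambiguity is
\[
\widetilde\Omega_\Lambda(\Bcal)=\frac1{|\Ccal|}\,\E\sum_{\yv}N_\Bcal(\yv)\min\{1,N_\Bcal(\yv)/\Lambda\}.
\]

\begin{theorem}[Comparison]\label{thm:sphere}
For every $\varepsilon>0$, there is an $n_0$ such that, for all $n\ge n_0$, all codes $\Ccal\subseteq\F_2^n$, all $\Lambda\ge1$, all $w\le n/2$ and all sets with $|\Bcal|\le\binom nw$,
\[
\widetilde\Omega_\Lambda(\Bcal)\le2^{\varepsilon n}\,\widetilde\Omega_\Lambda(\Hcal_{n,w}).
\]
\end{theorem}

\begin{theorem}[Universality]\label{thm:unique}
Suppose that $(\log|\Ccal_n|-r_n)/n\to R\ge0$, and let $\rho_0\in(0,1]$. Suppose that, on every $\mathrm{BSC}(p)$ with $0<p<1/2$, ML decoding of $\Ccal_n'$ has error exponent at least $\rho_0(1-R-H_{1/(1+\rho_0)}(Z_1))$. Then there is a sequence $\eta_n\to0$ such that, for every law $P$ of $(\Zv,O)$, every $\Delta$-matched ranking and every $\rho\in(0,\rho_0]$,
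\[
\Pbb(\mathrm{error})\le2^{n\eta_n}\Delta^{1+\rho}\big(\Gamma_\rho(P,R)+2^{-r_n}\big).
\]
\end{theorem}

Thus Gallager's exponent passes from the BSC to any other channel without loss, provided that the check rate $r_n/n$ is at least that exponent. On unifilar channels, it is attained by the deterministic decoders of~\cite{my} with no modification.

\subsection{Proofs}

\subsubsection{Comparison}

In this section $\alpha_1=2$. That restriction is what makes a single sphere extremal.

\begin{lemma}\label{lem:sphere}
Let $0\le k<L/2$. Every subset of $\F_2^L$ of size at most $2^{Lh(k/L)}$ is $(L+1)^2$-dominated by $\Hcal_{L,k}$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:sphere}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:sphere}]
The case $w=0$ follows from translation invariance, so let $p=w/n>0$. We may assume $\Lambda\le2^n$, because beyond this value both sides are proportional to $1/\Lambda$. The function~\eqref{eq:phi}, with $A=2-\alpha_0$, satisfies
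\[
1\le\frac{\Phi(N)}{N\min\{1,N/\Lambda\}}\le e^{1/\kappa}\,4^{n(\alpha_0-1)}\qquad(1\le N\le2^n).
\]
Take $\alpha_0$ close to $1$. It then suffices to prove that, for every small $\delta>0$, small enough $\kappa$ and large $n$,
\[
\Psi(\Bcal)\le2^{O(\delta)n}\,\Psi(\Hcal_{n,w}),
\]
with an absolute implied constant. By Lemmas~\ref{lem:cover} and~\ref{lem:psi} and by~\eqref{eq:union}, we may replace $\Bcal$ by a set $\Ucal(V)$ with $H(V)\le h(p)+\delta$.

Use blocks of length $L=\ell^2$, each consisting of $\ell$ short blocks of length $\ell$. Partition $\Ucal(V)$ according to the tail and to the joint types in the short blocks. For $\gamma$ small and $\ell$ large, there are at most $2^{\delta n}$ pieces. Apart from its fixed tail, each piece is a product of $T\ell$ subsets of $\F_2^\ell$.

Sort these factors by size and deal them cyclically into $T$ groups. This permutes the coordinates, so it does not change $\Psi$. The logarithms of the sizes of any two groups differ by at most $\ell$. Each group is therefore a subset of $\F_2^L$ whose size has logarithm at most $n(h(p)+\delta)/T+\ell$.

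Put $k=\lceil pL\rceil-1$, so that $0\le k<L/2$ and $h(k/L)\ge h(p)-h(1/L)$. For $\gamma$ small and $\ell$ large, each group splits into at most $2^{4\delta L}$ sets of size at most $2^{Lh(k/L)}$. By~\eqref{eq:union} and~\eqref{eq:tail}, it remains to bound $\Psi'(\Bcal')$ for a product $\Bcal'$ of $T$ such sets.

We have $|\Bcal'|\le(L+1)^T|\Hcal_{L,k}|^T$. Lemmas~\ref{lem:replace} and~\ref{lem:sphere} then give
\[
\Psi'(\Bcal')\le\big(4(L+1)^3\big)^T\,\Psi'(\Hcal_{L,k}^T).
\]
Finally, $0\le w-Tk\le pm+T\le m$ if $L\ge2/\gamma$. So there is a tail $\pmb u$ with $\Hcal_{L,k}^T\times\{\pmb u\}\subseteq\Hcal_{n,w}$, and \eqref{eq:tail} gives $\Psi'(\Hcal_{L,k}^T)\le4^m\Psi(\Hcal_{n,w})$. All the factors incurred are $2^{O(\delta)n}$.
\end{IEEEproof}

\subsubsection{Universality}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:unique}]
Put $\Lambda=2^{r_n}$, and compute $\widetilde\Omega_\Lambda$ for the code $\Ccal_n$. Let $\epsilon_w$ be the optimal error probability of $\Ccal_n'$ when the noise is uniform on $\Hcal_{n,w}$.

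Suppose that there are $N-1$ competing codewords of $\Ccal_n$. They survive the checks pairwise independently, each with probability $1/\Lambda$. By the second-moment method, at least one survives with probability at least $\frac12\min\{1,(N-1)/\Lambda\}$. In that case, the optimal decoder errs with probability at least $1/2$. Hence
\[
\widetilde\Omega_\Lambda(\Hcal_{n,w})\le\binom nw\big(2^{-r_n}+4\epsilon_w\big).
\]

The ML error probability on $\mathrm{BSC}(p)$ is at least $(n+1)^{-1}2^{-nD(w/n\|p)}\epsilon_w$. If $w/n$ converges to a limit below $1/2$, apply~\eqref{eq:tilt} with a single state and $0<V'(1)<1/2$; the resulting $W$ is a BSC with $p<1/2$. If the limit is $1/2$, use $\epsilon_w\le1$. By compactness, uniformly in $w\le n/2$,
\[
\epsilon_w\le2^{-n\rho(1-R-h(w/n))+o(n)}
\]
for $\rho=\rho_0$, and hence for all $\rho\in(0,\rho_0]$.

Given a non-empty $\Bcal$, apply Theorem~\ref{thm:sphere} with the smallest $w$ such that $\binom nw\ge|\Bcal|$, for which $\binom nw\le n|\Bcal|$. If there is no such $w$, use $\widetilde\Omega_\Lambda(\Bcal)\le|\Bcal|$ and $|\Bcal|\ge2^n/(n+1)$. In both cases,
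\begin{equation}\label{eq:softset}
\widetilde\Omega_\Lambda(\Bcal)\le2^{o(n)}\big(|\Bcal|\,2^{-r_n}+|\Bcal|^{1+\rho}\,2^{-n\rho(1-R)}\big).
\end{equation}

If the noise $\zv$ has rank in $(2^{k-1},2^k]$, the union bound over the checks gives an error probability of at most $\min\{1,N_{\Bcal_{k,o}}(\Yv)/\Lambda\}$. By linearity, $N_{\Bcal_{k,o}}(\Yv)$ does not depend on the transmitted codeword. Therefore
\[
\Pbb(\mathrm{error})\le\sum_{o,k}\widetilde\Omega_\Lambda(\Bcal_{k,o})\max_{\zv:\,G(\zv|o)>2^{k-1}}P(\zv,o).
\]
For the second term of~\eqref{eq:softset}, bound the maximum as in~\eqref{eq:ranks}. For the first term, use $P(\zv|o)\le\Delta/G(\zv|o)$, which follows from the matching condition. Summing over $o$ and the $n+1$ values of $k$ gives the result.
\end{IEEEproof}

\section{Conclusion}\label{sec:conclusion}

The error exponents of an interleaved code on memoryless symmetric channels control its exponents on channels with memory, and universal noise guessing realises them. This holds for every code under list decoding with subexponential lists. For binary linear codes with enough random check bits, it holds under unique decoding, and only the BSC has to be tested.

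The results concern reliability: the number of guesses is still exponential in general, and the argument gives no useful rate for the $o(n)$ terms. It also remains open whether the term $2^{-r_n}$ in Theorem~\ref{thm:unique} can be removed by passing to a well-chosen subcode of vanishing relative codimension.

\appendices

\section{Proof of Lemma~\ref{lem:pin}}\label{app:pin}

Let $\Sigma$ be the covariance matrix of the indicators $\1\{X_j=a\}$. Its entries are $\theta_{jj'}(a,b)-\theta_j(a)\theta_{j'}(b)$, and its Frobenius norm is $n\chi$.

(a) On $(0,1]$, the second derivative of $u^\alpha$ is at least $(\alpha_0-1)u^{\alpha_1-2}$. Restricting the integral remainder in Taylor's formula to the middle third of the interval gives, for $s,t\in[0,1]$,
\[
t^\alpha\ge s^\alpha+\alpha s^{\alpha-1}(t-s)+(\alpha_0-1)\big(|t-s|/3\big)^{\alpha_1}.
\]
Take $t=\theta_{jj'}(a,b)$ and $s=\theta_j(a)\theta_{j'}(b)$, sum over $a,b$, and average over $j,j'$. The first term gives the square in the statement. The second gives
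\[
\alpha\operatorname{Var}\Big(\frac1n\sum_j\theta_j(X_j)^{\alpha-1}\Big)\ge0.
\]
The third is at least $c_0\chi^{\alpha_1}$, by the power mean inequality and $\alpha_1\ge2$.

(b) For any event $\mathcal E$, let $v$ be the vector with entries $v_{j,a}=\Cov(\1\{X_j=a\},\1_{\mathcal E})$. By the Cauchy--Schwarz inequality,
\[
\|v\|_2^2=\Cov\Big(\sum_{j,a}v_{j,a}\1\{X_j=a\},\,\1_{\mathcal E}\Big)\le\sqrt{v^{\mathsf T}\Sigma v}\le\|v\|_2\sqrt{n\chi}.
\]
Thus $\|v\|_2^2\le n\chi$, and the average of $\sum_a|v_{j,a}|$ over any set of at least $\gamma n$ indices is at most $\sqrt{q\chi/\gamma}$.

Condition on $j_1,\dots,j_{k-1}$, and let $\mathcal E$ run over the at most $q^{2L}$ values of $(X_{j_1},\dots,X_{j_{k-1}},\Zv)$. Making $X_{j_k}$ independent of these variables changes their joint law by at most $q^{2L}\sqrt{q\chi/\gamma}$ in expected $\|\cdot\|_1$ distance. Summing over $k=1,\dots,L$ proves the claim.

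\section{Proof of Lemma~\ref{lem:sphere}}\label{app:sphere}

For $k=0$, the claim follows from translation invariance. Let $k\ge1$ and $\rho=\alpha-1\in(0,1]$. We use the notation of the proof of Lemma~\ref{lem:dom}, with a single state and $V=(1-k/L,k/L)$. Let $\lambda$ be the pmf in~\eqref{eq:saddle}. In view of~\eqref{eq:lower}, it suffices to prove $\E\|\theta*\zeta\|_\alpha^\alpha\le\Xi\|\zeta\|_\alpha^\alpha$ whenever the support of $\zeta$ has size at most $2^{Lh(k/L)}=1/\bar v$.

\emph{Step 1: A monotone ratio.} Let $\lambda_t\propto(e^t,e^{-t})$ and $b=|\theta_1(0)-\theta_1(1)|$. With $x=b\tanh t$, put
\[
w(x)=(1+x)^\rho+(1-x)^\rho,\qquad u=b\tanh(\rho\artanh x).
\]
A direct calculation gives
\[
y(t)\coloneqq\frac{\beta_{\lambda_t}(0)-\beta_{\lambda_t}(1)}{\beta_{\lambda_t}(0)+\beta_{\lambda_t}(1)}=\frac{\E[w(x)u]}{\E[w(x)]}\eqqcolon\E_w[u].
\]
For $t>0$, define $\nu(t)=1+\artanh(y(t))/t$. Since $0\le u\le\tanh(\rho t)$, we have $1\le\nu(t)\le\alpha$. We claim that $\nu$ is non-increasing.

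Because $\rho\le1$, the function $w$ is positive, non-increasing and concave on $[0,1)$. Hence $xw'(x)/w(x)$ is non-increasing, and so $\partial_t\ln w(x)$ is non-increasing in $b$. On the other hand, $u$ is non-decreasing in $b$. Their covariance under $\E_w$ is therefore non-positive, which gives $y'\le\E_w[\partial_tu]$.

The map $t\mapsto\artanh(b\tanh t)$ is non-decreasing and concave on $[0,\infty)$, and it vanishes at $0$. By composition, the same is true of $t\mapsto\artanh u$. Thus $t\,\partial_tu\le(1-u^2)\artanh u$. The right-hand side is concave in $u\in[0,1)$, so Jensen's inequality gives $ty'\le(1-y^2)\artanh y$. This is equivalent to $\nu'\le0$.

\emph{Step 2: A two-point inequality.} The function $y$ is odd and $V(0)>V(1)$. So \eqref{eq:saddle} shows that $\lambda=\lambda_{t_0}$ for some $t_0>0$, and that $V\propto\lambda^\nu$ with $\nu=\nu(t_0)$. For $t>0$,
\[
\frac{\mathrm d}{\mathrm dt}\ln\frac{(\E\|\theta_1*\lambda_t\|_\alpha^\alpha)^{1/\alpha}}{\|\lambda_t\|_\nu}=\tanh\big(\nu(t)t\big)-\tanh(\nu t).
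\]
By Step~1, this is non-negative before $t_0$ and non-positive after it. The ratio is even in $t$, so it is maximised at $t_0$. For all non-negative $\zeta$ on $\F_2$, we therefore have
\[
(\E\|\theta_1*\zeta\|_\alpha^\alpha)^{1/\alpha}\le c\,\|\zeta\|_\nu,\qquad c=g_\lambda^{1/\alpha}/\|\lambda\|_\nu.
\]

\emph{Step 3: Tensorisation.} We use the standard argument~\cite{beckner}. Apply the two-point inequality in one coordinate, exchange the order of the norms by Minkowski's inequality, which is allowed since $\nu\le\alpha$, and proceed by induction. This gives $\E\|\theta*\zeta\|_\alpha^\alpha\le c^{\alpha L}\|\zeta\|_\nu^\alpha$ on $\F_2^L$.

By H\"older's inequality and the bound on the support, $\|\zeta\|_\nu^\alpha\le\bar v^{\,1-\alpha/\nu}\|\zeta\|_\alpha^\alpha$. Finally, $V=\lambda^\nu/\|\lambda\|_\nu^\nu$ implies $c^{\alpha L}=\bar g\,\bar\lambda^{-\alpha}\bar v^{\,\alpha/\nu}$. The two factors multiply to $\Xi$, as required.

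\end{document}
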